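\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title[A short proof of the metrization theorem for edge-ends]{A short proof of the metrization theorem for edge-end spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pitz's theorem (2025) that every first countable edge-end space is homeomorphic to the end space of a tree, and hence completely ultrametrizable.

The tree is obtained directly from the graph, by repeatedly splitting each region at a vertex closest to a fixed root. The proof needs neither tree-cut decompositions nor a representation of general edge-end spaces. Its only graph-theoretic prerequisite is the Star-Comb Lemma.
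\end{abstract}

\maketitle

\section{Introduction}

An infinite graph $G$ can be given points at infinity by identifying rays that no finite separator tells apart. Separators consisting of vertices lead to Halin's \emph{end space} $\Omega(G)$ \cite{halin1964}. Separators consisting of edges lead to the \emph{edge-ends} of Hahn, Laviolette and \v{S}ir\'a\v{n} \cite{hahn}, which form the \emph{edge-end space} $\Omega_E(G)$; the definitions are recalled in \S\ref{subsec_background}. Pitz \cite[Theorem~1]{pitz} determined which edge-end spaces are metrizable:

\begin{theorem}[Pitz]
\label{thm_met}
For every edge-end space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is first countable,
\item $X$ is metrizable,
\item $X$ is completely ultrametrizable,
\item $X$ is homeomorphic to $\Omega(T)=\Omega_E(T)$ for some tree $T$.
\end{enumerate}
\end{theorem}

For Lindel\"of $X$, the implication $(1)\Rightarrow(2)$ had been obtained earlier by Aurichi, Magalh\~aes Jr.\ and Real \cite{aurichi}.

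The content of Theorem~\ref{thm_met} is $(1)\Rightarrow(4)$. The proof in \cite{pitz}, the only one we know of, goes through a series of structure theorems. A result of Dirac and Halin on uncountable $2$-connected graphs is used to find finitely separating spanning trees. These give Kurkofka's tree-cut decomposition of a graph into its $\omega$-edge blocks \cite{kurkofka}. The decomposition yields a representation of every edge-end space as a space of nodes and ends of a tree. Finally, first countability is characterised for such spaces and used to expand the relevant nodes into rays.

Here we prove $(1)\Rightarrow(4)$ by a single recursion in $G$, which replaces all these steps. Given a connected vertex set with finite edge boundary, take one of its vertices $v$ closest to a fixed root. If $v$ edge-dominates an edge-end, delete a finite edge set taken from a countable neighbourhood base of that edge-end. If not, delete the $\omega$-edge block of $v$. Then repeat in every component. Two things have to be checked: the components again have finite boundary (Lemma~\ref{lem_timid}), and every infinite branch of the recursion converges to an edge-end (Lemma~\ref{lem_branch}). The recursion tree is then the tree required in~(4). We do not reprove the decomposition and representation theorems, which also apply without first countability and have other uses, see \cite{real}.

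Several ingredients have precedents. Regions and $\omega$-edge blocks are used as in \cite{kurkofka,pitz}, and our first splitting rule does the job of Pitz's expansion of nodes into rays. Vertices that edge-dominate no ray were studied as separators by Boska, Duzi and Magalh\~aes Jr.\ \cite{boska}. The proof of Lemma~\ref{lem_timid} is an edge version of the star-comb argument showing that the envelopes of Kurkofka and Pitz have finite adhesion, see \cite{kurkofkapitz} and \cite[\S3]{aurichi}. Building a tree level by level inside the remaining components is familiar from normal trees, see e.g.\ \cite{kmp}, and Pitz and Real \cite{pitzreal} use trees of nested regions to display the undominated edge-ends.

\section{Regions and $\omega$-edge blocks}
\label{sec_regions}

For standard graph-theoretic notions we refer to \cite{diestel}. As in \cite{pitz}, the graph $G=(V,E)$ is connected and of arbitrary cardinality; disconnected graphs are dealt with at the end of \S\ref{subsec_met}. We identify components with their vertex sets, and $0\in\NN$.

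\subsection{Background on edge-ends}
\label{subsec_background}

Two rays belong to the same \emph{edge-end} if, for every finite $F\subseteq E$, they have tails in the same component of $G-F$. For an edge-end $\omega$, this component is denoted by $C(F,\omega)$.

The \emph{boundary} $\partial C$ of a set $C\subseteq V$ consists of the edges between $C$ and $V\setminus C$. A non-empty set $C$ is a \emph{region} if $G[C]$ is connected and $\partial C$ is finite. Thus the regions are exactly the components of the graphs $G-F$ with $F\subseteq E$ finite. An edge-end \emph{lives} in a region $C$ if one, and hence each, of its rays has a tail in $C$. We write $\Omega_E(C)$ for the set of edge-ends living in $C$. These sets form a basis for the topology of $\Omega_E(G)$. This topology is Hausdorff, and the sets $\Omega_E(C(F,\omega))$ with $F$ finite form a neighbourhood base at $\omega$.

A vertex $v$ \emph{edge-dominates} $\omega$ if $v\in C(F,\omega)$ for all finite $F\subseteq E$. Then $\omega$ lives in every region containing $v$, so $v$ edge-dominates no other edge-end. Following \cite{boska}, a vertex that edge-dominates no edge-end is \emph{timid}. The \emph{$\omega$-edge block} $B(v)$ of a vertex $v$ is the set of vertices that lie in the same component of $G-F$ as $v$ for all finite $F\subseteq E$.

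\subsection{Deleting the block of a timid vertex}

A \emph{comb} consists of a ray, its \emph{spine}, and infinitely many disjoint, possibly trivial, finite paths that meet the spine exactly in their first vertex. Their last vertices are the \emph{teeth}. The Star-Comb Lemma \cite[Lemma~8.2.2]{diestel} states that for every infinite set $U$ of vertices in a connected graph, the graph contains a comb with all teeth in $U$ or a subdivided infinite star with all leaves in $U$. In particular, every infinite, connected, locally finite graph contains a ray.

\begin{lemma}
\label{lem_timid}
Let $C$ be a region and $v$ a timid vertex. Then all components of $G[C\setminus B(v)]$ are regions, and every edge-end living in $C$ lives in one of them.
\end{lemma}

\begin{proof}
Write $B=B(v)$. We first observe:
\begin{equation}
\label{eq_avoid}
\tag{$*$}
\parbox{0.8\textwidth}{Every vertex outside $B$, and some tail of every ray, lies in a region disjoint from $B$.}
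\end{equation}
Indeed, for some finite $F\subseteq E$ the vertex or tail lies in a component of $G-F$ not containing $v$. For the vertex this is the definition of $B$, and for the ray it holds because $v$ is timid. All of $B$, however, lies in the component containing $v$.

By \eqref{eq_avoid}, every ray in $G[C]$ has a tail in a component of $G[C\setminus B]$. So it suffices to show that every such component $D$ has finite boundary. Suppose that $\partial D$ is infinite. Every edge of $\partial D\setminus\partial C$ joins $D$ to $B$, and by \eqref{eq_avoid} each vertex of $D$ sends only finitely many edges to $B$. Hence the set $U$ of vertices in $D$ with a neighbour in $B$ is infinite.

Apply the Star-Comb Lemma to $U$ in $G[D]$. By \eqref{eq_avoid}, the centre of the star or a tail of the spine of the comb lies in a region $A$ disjoint from $B$. Since $\partial A$ is finite, $A$ contains all but finitely many of the leaves or teeth. But each of these sends an edge to $B$, so $\partial A$ is infinite, a contradiction.
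\end{proof}

\section{First countable edge-end spaces}
\label{sec_top}

\subsection{Displaying edge-ends by a tree of regions}
\label{subsec_tree}

Suppose that $\Omega_E(G)$ is first countable. For each edge-end $\omega$ we can then fix finite edge sets $F_0(\omega)\subseteq F_1(\omega)\subseteq\cdots$ such that the sets $\Omega_E(C(F_n(\omega),\omega))$ form a neighbourhood base at $\omega$. Fix also a vertex $r$, and choose in every region $C$ a vertex $v_C$ of minimum distance from $r$ in $G$.

We define collections $\cC_n$ of regions, starting with $\cC_0=\{V\}$. Given $C\in\cC_n$, its \emph{children} are
\begin{enumerate}
\item[(a)] the components of $G[C]-F_n(\omega)$, if $v_C$ edge-dominates the edge-end $\omega$;
\item[(b)] the components of $G[C\setminus B(v_C)]$, if $v_C$ is timid.
\end{enumerate}
In both cases the children are disjoint regions, and every edge-end living in $C$ lives in one of them. In (a) this holds because only finitely many edges are deleted, and in (b) it is Lemma~\ref{lem_timid}. Let $\cC_{n+1}$ consist of all children of members of $\cC_n$. By induction, the regions in each $\cC_n$ are disjoint, and every edge-end lives in exactly one of them.

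Let $T$ be the rooted tree with levels $\cC_0,\cC_1,\dots$ in which every node is joined to its children. A region that occurs on several levels counts as a separate node on each. A \emph{rooted ray} of $T$ is a ray starting at its root.

\begin{lemma}
\label{lem_branch}
For every rooted ray $C_0C_1C_2\dots$ of $T$ there is an edge-end $\omega$ living in all $C_n$ such that the sets $\Omega_E(C_n)$ form a neighbourhood base at $\omega$.
\end{lemma}

\begin{proof}
We have $C_0\supseteq C_1\supseteq\cdots$. Write $v_n=v_{C_n}$.

\smallskip
\emph{Case 1: $\bigcap_n C_n=\varnothing$.} Join $v_n$ to $v_{n+1}$ by a path $P_n$ in $G[C_n]$. Every vertex lies in only finitely many $C_n$, so the connected graph $\bigcup_n P_n$ is infinite and locally finite. It therefore contains a ray. As $P_0\cup\dots\cup P_{n-1}$ is finite, this ray has a tail in each $C_n$, so its edge-end $\omega$ lives in all $C_n$. Given a finite $F\subseteq E$, choose $n$ such that $C_n$ contains no endvertex of an edge in $F$. Then $G[C_n]$ is a connected subgraph of $G-F$, whence $C_n\subseteq C(F,\omega)$, as required.

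\smallskip
\emph{Case 2: $\bigcap_n C_n\neq\varnothing$.} The distances from $r$ to $C_n$ are non-decreasing and bounded, so they are constant from some $m$ onwards. Hence every $v_n$ with $n\geq m$ is a vertex of $C_m$ closest to $r$. Such a vertex is equal to $r$ or incident with an edge of $\partial C_m$, namely the last edge of a shortest path to it from $r$. Since $\partial C_m$ is finite, there is a vertex $v$ with $v_n=v$ for infinitely many $n$.

In particular, $v$ lies in all $C_n$. So $v$ is not timid, as otherwise rule (b) would have deleted it. Let $\omega$ be the edge-end that $v$ edge-dominates. It lives in all $C_n$, since these are regions containing $v$. Whenever $v_n=v$, rule (a) makes $C_{n+1}$ the component of $G[C_n]-F_n(\omega)$ containing $v$, and therefore
\[
C_{n+1}\subseteq C(F_n(\omega),\omega).
\]
This happens for arbitrarily large $n$. By the choice of the increasing sets $F_n(\omega)$, the sets $\Omega_E(C_n)$ thus form a neighbourhood base at $\omega$.
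\end{proof}

\subsection{Proof of the metrization theorem}
\label{subsec_met}

As usual, we identify the ends of a rooted tree $T$ with its rooted rays. The sets $[t]$ of rooted rays through a node $t$ then form a basis for $\Omega(T)=\Omega_E(T)$.

\begin{proof}[Proof of Theorem~\ref{thm_met}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate. The implication $(4)\Rightarrow(3)$ is standard: give two distinct rooted rays distance $2^{-k}$ if they share exactly $k$ edges. This is an ultrametric whose balls are the non-empty sets $[t]$. It is complete because, for every $n$, the $n$th nodes of the rays in a Cauchy sequence are eventually constant.

For $(1)\Rightarrow(4)$, let $X=\Omega_E(G)$ be first countable and let $T$ be the tree from \S\ref{subsec_tree}. For every edge-end $\omega$, the nodes of $T$ in which $\omega$ lives form a rooted ray $h(\omega)$. By Lemma~\ref{lem_branch} and since $X$ is Hausdorff, exactly one edge-end lives in all the nodes of any given rooted ray. So $h\colon X\to\Omega(T)$ is a bijection. For every node $C$ of $T$ we have $h^{-1}([C])=\Omega_E(C)$, and by Lemma~\ref{lem_branch} these open sets form a basis for $X$. Thus $h$ maps a basis onto a basis, and is a homeomorphism.
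\end{proof}

The theorem holds for disconnected graphs, too. Their edge-end space is the topological sum of the edge-end spaces of their components, so for $(1)\Rightarrow(4)$ it suffices to take one tree for each component and join their roots to a new vertex.

\end{document}
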